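\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Rist}{Rist}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cl}[1]{\overline{#1}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[Conjugacy separability of branch groups]{Hereditary and subgroup conjugacy separability of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
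We determine which contracting regular branch groups with the congruence subgroup property are hereditarily conjugacy separable: they are the torsion groups whose nucleus passes an explicit finite test. Neither condition is automatic, and a question of Bishop, Ferov and Pengitore has a negative answer, even for $p$-groups. A branch GGS group of prime degree is conjugacy separable if and only if it is torsion, in which case it is hereditarily so; this covers the Gupta--Sidki groups. For the Grigorchuk group and the torsion GGS groups we prove more: in every finite-index subgroup, finite quotients detect conjugacy of finitely generated subgroups and of finite tuples. As an application, the corresponding decision problems are solvable in these groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A group is \emph{conjugacy separable} (\emph{CS}) if two elements which are conjugate in all of its finite quotients are conjugate in the group itself. It is \emph{hereditarily conjugacy separable} (\emph{HCS}) if all of its finite-index subgroups are CS. Asking the same of finitely generated subgroups in place of elements, we obtain the notions of a \emph{subgroup conjugacy separable} and of a \emph{hereditarily subgroup conjugacy separable} group.

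This paper concerns these properties for groups acting on rooted trees, and more precisely for contracting regular branch groups. The definitions are recalled in Section~\ref{sec:prelim}.

\subsection{Motivation}
Branch groups are a principal source of infinite finitely generated torsion groups with good separability properties. The following is known:
\begin{itemize}
\item the Gupta--Sidki groups are CS (Wilson and Zalesskii~\cite{WZ}), and so is the first Grigorchuk group (Leonov~\cite{Leo});
\item the Grigorchuk group is HCS (Bishop, Ferov and Pengitore~\cite{BFP});
\item the Grigorchuk group and the torsion GGS groups are subgroup separable (Grigorchuk and Wilson~\cite{GW03}, Garrido~\cite{Gar}, Francoeur and Leemann~\cite{FL}), but they are not double coset separable (D'Angeli and Rodaro~\cite{DR}).
\end{itemize}
On the algorithmic side, the conjugacy problem is solvable in many of the classical branch groups~\cite{WZ,Leo,Roz,GW00}. Bishop and Schesler~\cite{BS} showed that it can be unsolvable in a finitely generated branch group with solvable word problem. Kahrobaei, Malik and Savchuk~\cite{KMS} point out the lack of results on simultaneous conjugacy in automaton groups. Subgroup conjugacy separability was studied by Bogopolski and Grunewald~\cite{BG}, and it holds, for instance, for limit groups (Chagas and Zalesskii~\cite{CZ}). We know of no infinite finitely generated torsion group for which it has been established.

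At the end of~\cite[Section~5]{BFP}, Bishop, Ferov and Pengitore ask whether the Gupta--Sidki groups are HCS. They also pose the following general problem.

\begin{question}[\cite{BFP}]\label{q:BFP}
Is every contracting regular branch group with the congruence subgroup property hereditarily conjugacy separable?
\end{question}

\subsection{Statement of results}
Our first theorem says exactly when the conclusion of Question~\ref{q:BFP} holds. We write $\hG$ for the profinite completion of $G$, and a bar denotes closure in $\hG$. Basic branching subgroups are introduced in Definition~\ref{def:basic}. They exist under the hypotheses of the theorem, and if $G$ has the congruence subgroup property, then every branching subgroup is basic.

\begin{theorem}\label{thm:criterion}
Let $G$ be a contracting regular branch group which has the congruence subgroup property or is just infinite. Let $\Nuc$ be its nucleus, and let $K$ be a basic branching subgroup. Then $G$ is HCS if and only if both of the following hold:
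\begin{enumerate}[label=(\roman*)]
\item $G$ is a torsion group;
\item whenever $x\in\hG$ conjugates $s\in\Nuc$ to $t\in\Nuc$, so does some element of $G\cap x\cl K$.
\end{enumerate}
\end{theorem}

Given (i), condition (ii) is decided by a finite computation; see Proposition~\ref{prop:test}. The necessity of (i) comes from the following theorem, whose first part does not need contraction.

\begin{theorem}\label{thm:powers}
Let $G$ be a regular branch group which has the congruence subgroup property or is just infinite.
\begin{enumerate}[label=(\roman*)]
\item There is $N\geq1$ such that $g$ and $g^k$ are conjugate in $\hG$ for all $g\in G$ and all $k\equiv1\pmod N$.
\item If $G$ is contracting and $g\in G$ has infinite order, then the conjugacy class of $g$ is not closed in the profinite topology, and no finite-index subgroup of $G$ is CS.
\end{enumerate}
\end{theorem}

For GGS groups, which in this paper always act on a tree of odd prime degree, condition (ii) of Theorem~\ref{thm:criterion} turns out to hold automatically. The group with constant defining vector is excluded below because it is not a branch group~\cite{FGU}.

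\begin{theorem}\label{thm:GGS}
For a GGS group $G$ with non-constant defining vector $(e_1,\dots,e_{p-1})$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ is HCS;
\item some finite-index subgroup of $G$ is CS;
\item $e_1+\dots+e_{p-1}=0$ in $\Fp$.
\end{enumerate}
\end{theorem}

This already answers Question~\ref{q:BFP} in the negative. The answer remains negative if one restricts the question to $p$-groups, so condition (ii) of Theorem~\ref{thm:criterion} cannot be omitted.

\begin{theorem}\label{thm:counter}
For every prime $p$, there is a finitely generated contracting regular branch $p$-group which has the congruence subgroup property and is not CS.
\end{theorem}

For the classical torsion groups, on the other hand, much more than hereditary conjugacy separability is true. The case of a single element of the Grigorchuk group in (ii) below is the theorem of~\cite{BFP} quoted above.

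\begin{theorem}\label{thm:subgroups}
Let $G$ be the Grigorchuk group or a torsion GGS group. Then:
\begin{enumerate}[label=(\roman*)]
\item $G$ is hereditarily subgroup conjugacy separable;
\item if $U\leq G$ has finite index, then two finite tuples in $U$ which are simultaneously conjugate in every finite quotient of $U$ are simultaneously conjugate in $U$;
\item for every finitely generated $H\leq G$, we have
\[
\cl{C_G(H)}=C_{\hG}(H)\qquad\text{and}\qquad\cl{N_G(H)}=N_{\hG}(\cl H).
\]
\end{enumerate}
\end{theorem}

\subsection{Applications}
The Gupta--Sidki groups have defining vector $(1,-1,0,\dots,0)$, and the Fabrykowski--Gupta group has $p=3$ and defining vector $(1,0)$. Theorem~\ref{thm:GGS} therefore settles the other question from~\cite{BFP}.

\begin{corollary}
The Gupta--Sidki groups are HCS. The Fabrykowski--Gupta group has no CS subgroup of finite index.
\end{corollary}

The failure is explicit. The proof of Theorem~\ref{thm:powers} allows $N=9$ for the Fabrykowski--Gupta group, so $ab$ and $(ab)^{10}$ are conjugate in every finite quotient, but not in the group.

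\begin{corollary}
In the Grigorchuk group and in every torsion GGS group, there are algorithms which decide whether two finitely generated subgroups are conjugate, and whether two finite tuples are simultaneously conjugate.
\end{corollary}
\begin{proof}
Using the solution of the word problem, search for a conjugator. In the case of subgroups, search also for words which express each of the two resulting generating sets in terms of the other. In parallel, test conjugacy in the finite groups $G/\Stab_G(n)$. By Theorem~\ref{thm:subgroups} and the congruence subgroup property, one of the two procedures gives an answer.
\end{proof}

\begin{corollary}
Let $G$ and $N$ be as in Theorem~\ref{thm:powers}(i). Then every complex character of every finite quotient of $G$ takes its values in $\mathbb{Q}(e^{2\pi i/N})$.
\end{corollary}
\begin{proof}
A Galois automorphism fixing this field sends a character value $\chi(g)$ to $\chi(g^k)$ for some $k\equiv1\pmod N$, and $\chi(g^k)=\chi(g)$.
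\end{proof}

\section{Preliminaries}\label{sec:prelim}
Groups act on the left, and $[x,y]=xyx^{-1}y^{-1}$. We write $G'$ for the derived subgroup of $G$ and $\gamma_3(G)$ for $[G',G]$.

\subsection{Groups acting on rooted trees}
General references are~\cite{BGS,Nek}. Let $X$ be a finite alphabet with $|X|\geq2$, let $T=X^*$ be the tree of finite words, and let $\partial T$ be the space of infinite words. The \emph{section} $g|_v$ of $g\in\Aut(T)$ at $v\in T$ is defined by $g(vw)=g(v)\,g|_v(w)$. Sections obey the product rule
\[
(gh)|_v=g|_{h(v)}\,h|_v .
\]
We write $v*g$ for the automorphism which acts as $g$ below $v$ and trivially elsewhere. A point $\xi\in\partial T$ is \emph{singular} for $g$ if $g$ fixes $\xi$ but fixes no neighbourhood of $\xi$ pointwise.

For $H\leq\Aut(T)$, let $\Stab_H(n)$ be the pointwise stabiliser of $X^n$, and let $\Rist_H(v)$ be the subgroup of elements supported below $v$. We also put
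\begin{align*}
H_v&=\{h|_v \mid h\in H,\ h(v)=v\},\\
H^{[n]}&=\{g\in\Aut(T)\mid g(v)=v\text{ and }g|_v\in H\text{ for all }v\in X^n\}.
\end{align*}
Note that $(H_v)_w=H_{vw}$ and $(H^{[m]})^{[n]}=H^{[m+n]}$.

A group $G\leq\Aut(T)$ is \emph{self-similar} if it contains all sections of its elements. Such a group is \emph{contracting} if there is a finite set $\Nuc\subseteq G$ such that, for each $g\in G$, we have $g|_v\in\Nuc$ for all but finitely many $v$. The smallest such set is the \emph{nucleus}; it is closed under taking sections.

A self-similar group $G$ is \emph{regular branch} if it is transitive on every level and has a finite-index normal subgroup $K$ with $K^{[1]}\leq K$. We call $K$ a \emph{branching subgroup}. Normality is no restriction, as one may pass to the normal core. The groups $K^{[n]}$ form a descending chain of finite-index normal subgroups of $G$. We say that $G$ has the \emph{congruence subgroup property} (\emph{CSP}) if every finite-index subgroup contains some $\Stab_G(n)$. An infinite group is \emph{just infinite} if its non-trivial normal subgroups have finite index.

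\begin{lemma}[{Proof of Theorem~4 in~\cite{Gri00}}]\label{lem:normal}
Let $\Gamma$ be a level-transitive group of automorphisms of a locally finite rooted tree. Every non-trivial normal subgroup of $\Gamma$ contains $\Rist_\Gamma(v)'$ for all vertices $v$ of sufficiently large level.
\end{lemma}

\begin{definition}\label{def:basic}
A branching subgroup $K$ of $G$ is \textbf{basic} if every finite-index subgroup of $G$ contains $K^{[n]}$ for some $n$.
\end{definition}

\begin{lemma}\label{lem:basic}
A regular branch group which has the CSP or is just infinite has a basic branching subgroup.
\end{lemma}
\begin{proof}
Let $K$ be a branching subgroup of $G$. If $G$ has the CSP, then $K$ is basic because $K^{[n]}\leq\Stab_G(n)$. Suppose that $G$ is just infinite. An element $k\in K$ which moves a vertex $v$ does not commute with $v*k\in K$. Hence $K'\neq1$, and $K'$ has finite index. Since $(K')^{[n]}=(K^{[n]})'$, the subgroup $K'$ is branching, and it is basic by Lemma~\ref{lem:normal}.
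\end{proof}

\subsection{The profinite completion}
For the rest of this section, $G$ is a regular branch group with branching subgroup $K$. As $G$ is residually finite, we regard it as a subgroup of $\hG$.

Recording the action on $X^n$ and the sections at level $n$ embeds $G$ in $G^{X^n}\rtimes\Sym(X^n)$, with image of finite index. This map therefore extends to an open embedding
\[
\hG\hookrightarrow\hG^{X^n}\rtimes\Sym(X^n),
\]
which takes $\cl{K^{[n]}}$ onto $\cl K^{X^n}$. Thus every $x\in\hG$ acts on $T$ and has sections $x|_v\in\hG$, which obey the product rule. Moreover, $x$ is determined by its action on $X^n$ and its sections at level $n$. If $G$ has the CSP, then $\hG$ acts faithfully on $T$.

\begin{lemma}\label{lem:patch}
If all sections of $x\in\hG$ at some level $n$ lie in $G$, then $x\in G$.
\end{lemma}
\begin{proof}
Choose $y\in G\cap x\cl{K^{[n]}}$. Then $y^{-1}x$ fixes $X^n$, and its sections at level $n$ lie in $G\cap\cl K=K$. Hence $y^{-1}x\in K^{[n]}$.
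\end{proof}

We say that $x,y\in\hG$ \emph{agree on} a subgroup $H$ if $xhx^{-1}=yhy^{-1}$ for all $h\in H$.

\begin{definition}
A subgroup $H\leq G$ is \textbf{controlled} if, for every $x\in\hG$ with $xHx^{-1}\leq G$ and every finite-index normal subgroup $L$ of $G$, some element of $G\cap x\cl L$ agrees with $x$ on $H$.
\end{definition}

Minasyan~\cite[Section~12]{Min} showed that a residually finite group $G$ is HCS if and only if it is CS and $C_G(g)$ is dense in $C_{\hG}(g)$ for all $g\in G$; see also the appendix of~\cite{BFP}. The elements which conjugate $g$ to a given conjugate form a coset of the centraliser, so this result can be restated as follows.

\begin{lemma}\label{lem:HCS}
The group $G$ is HCS if and only if all of its cyclic subgroups are controlled.
\end{lemma}

\subsection{Lifting conjugators}
Building a conjugator from conjugators of sections, while keeping track of cosets of $K$, is the common method of~\cite{WZ,Leo,Roz,GW00,BFP}. We need a version for arbitrary homomorphisms.

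\begin{lemma}\label{lem:lift}
Let $M\leq K$ be a normal subgroup of $G$, let $\varphi,\theta\colon H\to G$ be homomorphisms, and let $x\in G$ satisfy $x\varphi(h)x^{-1}\equiv\theta(h)\pmod{K^{[n]}}$ for all $h\in H$. Suppose that for every $v\in X^n$ there is $y_v\in x|_vK$ such that
\[
y_v\,\varphi(h)|_v\,y_v^{-1}\equiv\theta(h)|_{x(v)}\pmod M\qquad\text{whenever $\varphi(h)$ fixes $v$.}
\]
Then there is $y\in xK^{[n]}$ with $y\varphi(h)y^{-1}\equiv\theta(h)\pmod{M^{[n]}}$ for all $h\in H$.
\end{lemma}
\begin{proof}
Let $H$ act on $X^n$ through $\varphi$. The hypothesis on $x$ says that
\[
x(hv)=\theta(h)(x(v))\qquad\text{and}\qquad x|_{hv}\,\varphi(h)|_v\equiv\theta(h)|_{x(v)}\,x|_v\pmod K.
\]
Fix a representative $v$ of an orbit, and put $z(h)=\theta(h)|_{x(v)}\,y_v\,(\varphi(h)|_v)^{-1}$ for $h\in H$. Then $z(h)\in x|_{hv}K$, and the product rule gives
\begin{equation}\label{eq:z}
z(h'h)\,\varphi(h')|_{hv}=\theta(h')|_{x(hv)}\,z(h).
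\end{equation}
If $h$ fixes $v$, then $z(h)\equiv y_v\pmod M$, and so $z(h'h)\equiv z(h')\pmod M$ by~\eqref{eq:z}. Hence, for any $h\in H$, the coset $z(h)M$ depends only on $hv$.

For each $w$ in the orbit, choose $h$ with $hv=w$ and set $z_w=z(h)$. Do this for every orbit. Since $z_w\in x|_wK$, there is $y\in xK^{[n]}$ with $y|_w=z_w$ for all $w\in X^n$. The elements $y\varphi(h')$ and $\theta(h')y$ act in the same way on $X^n$, and by~\eqref{eq:z} their sections at level $n$ are congruent modulo $M$.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $H\leq G$ and $x\in\hG$ satisfy $xHx^{-1}\leq G$. Then
\[
x|_v\,H_v\,(x|_v)^{-1}=(xHx^{-1})_{x(v)}\leq G
\]
for every vertex $v$. If, for each $v\in X^n$, some element of $G\cap x|_v\cl K$ agrees with $x|_v$ on $H_v$, then some element of $G\cap x\cl{K^{[n]}}$ agrees with $x$ on $H$.
\end{corollary}
\begin{proof}
If $h$ fixes $v$, then $(xhx^{-1})|_{x(v)}=x|_v\,h|_v\,(x|_v)^{-1}$, which gives the first claim. For the second, apply Lemma~\ref{lem:lift} with $M=1$, $\varphi(h)=h$ and $\theta(h)=xhx^{-1}$, and with any element of $G\cap x\cl{K^{[n]}}$ in the role of $x$.
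\end{proof}

\section{Elements of infinite order}
This section is devoted to Theorem~\ref{thm:powers}. We show that finite quotients of a regular branch group cannot tell an element from certain of its powers, whereas a contracting group can.

\begin{lemma}\label{lem:powers}
Let $G$ be a regular branch group with branching subgroup $K$, let $N$ be a multiple of the exponent of $G/K^{[1]}$, and let $k\equiv1\pmod N$. For all $g\in G$ and $m\geq0$, there is $y\in K$ with $ygy^{-1}\equiv g^k\pmod{K^{[m]}}$.
\end{lemma}
\begin{proof}
We use induction on $m$, for all $g$ at once. Since $g\equiv g^k\pmod{K^{[1]}}$, we may take $y=1$ when $m=0$.

Assume the statement for $m$, and define $\varphi,\theta\colon\mathbb Z\to G$ by $\varphi(1)=g$ and $\theta(1)=g^k$. Let $v\in X$ lie in a cycle of $g$ of length $\ell$, and put $r=g^\ell|_v$. The stabiliser of $v$ in $\mathbb Z$ is $\ell\mathbb Z$, and we have $\varphi(\ell)|_v=r$ and $\theta(\ell)|_v=r^k$. By induction, there is $y_v\in K$ with $y_vry_v^{-1}\equiv r^k\pmod{K^{[m]}}$. Lemma~\ref{lem:lift}, with $n=1$, $x=1$ and $M=K^{[m]}$, now gives $y\in K^{[1]}\leq K$ with $ygy^{-1}\equiv g^k\pmod{K^{[m+1]}}$.
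\end{proof}

The next lemma rests on the polynomial growth of the orbits of a contracting group~\cite[Section~2.13]{Nek}. We include the short argument.

\begin{lemma}\label{lem:distortion}
Let $G$ be a contracting group, and let $g,x\in G$. If $xgx^{-1}=g^k$ for some $k\geq2$, then $g$ has finite order.
\end{lemma}
\begin{proof}
Let $S=\Nuc\cup\{1,g,x,x^{-1}\}$, and choose $m\geq1$ such that all sections of elements of $S^2$ at level $m$ lie in $S$. By the product rule, the sections of elements of $S^{2r}$ at level $m$ lie in $S^r$. Hence the sections of elements of $S^{2^j}$ at level $jm$ lie in $S$. It follows that
\[
\bigl|\{h(\xi)\mid h\in S^{2^j}\}\bigr|\leq|S|\,|X|^{jm}\qquad\text{for all }\xi\in\partial T.
\]
Put $q=\lfloor2^j/(k+1)\rfloor$, and fix $j$ so large that $k^q>|S|\,|X|^{jm}$. If $0\leq t<k^q$ has digits $t_0,\dots,t_{q-1}$ in base $k$, then
\[
g^t=g^{t_0}xg^{t_1}x\cdots xg^{t_{q-1}}x^{-(q-1)}\in S^{(k+1)q}\subseteq S^{2^j}.
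\]
So the points $g^t(\xi)$ with $0\leq t<k^q$ are not all distinct. Every orbit of $\langle g\rangle$ on $\partial T$ thus has fewer than $k^q$ points, and $g$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $K$ be a basic branching subgroup, and let $N$ be as in Lemma~\ref{lem:powers}. For $k\equiv1\pmod N$, the elements $g$ and $g^k$ are conjugate in every finite quotient of $G$. By compactness, they are conjugate in $\hG$. This proves (i).

Now let $G$ be contracting, let $g$ have infinite order, and put $k=N+1$. By Lemma~\ref{lem:distortion}, the element $g^k$ is not conjugate to $g$ in $G$, so the class of $g$ is not closed. Given a finite-index subgroup $U$, replace $g$ by a non-trivial power lying in $U$, and choose $x\in\hG$ with $xgx^{-1}=g^k$. For some $j\geq1$ we have $x^j\in\cl U=\widehat U$. Then $g$ and $g^{k^j}$ are conjugate in $\widehat U$, but not in $U$ by Lemma~\ref{lem:distortion}.
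\end{proof}

\section{Hereditary conjugacy separability of contracting branch groups}
Here we prove Theorem~\ref{thm:criterion}, after explaining how its second condition is checked. Throughout, $G$ is a contracting regular branch group with nucleus $\Nuc$ and basic branching subgroup $K$.

\subsection{The condition on the nucleus}
Suppose that the elements of $\Nuc$ have finite order. Let $F$ be the union of the groups $\langle s\rangle_v$ over all $s\in\Nuc$ and $v\in T$; this is a variant of the orbit-signalizers of~\cite{BBSZ}. The set $F$ contains $\Nuc$, and it is finite because each element of $G$ has finitely many distinct sections. Put $\Omega=F\times F\times G/K$.

For $R\subseteq\Omega$, let $\Phi(R)$ be the set of triples $(s,t,xK)\in\Omega$ where $x\in G$ satisfies $xsx^{-1}\equiv t\pmod{K^{[1]}}$ and
\[
\bigl(s^{\ell(v)}|_v,\ t^{\ell(v)}|_{x(v)},\ x|_vK\bigr)\in R\qquad\text{for all }v\in X.
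\]
Here $\ell(v)$ is the length of the cycle of $s$ through $v$. We also put
\begin{align*}
Q_n&=\{(s,t,xK)\in\Omega\mid x\in G,\ xsx^{-1}\equiv t\ (\mathrm{mod}\ K^{[n]})\},\\
R_0&=\{(s,t,yK)\in\Omega\mid y\in\Nuc,\ ysy^{-1}=t\}.
\end{align*}
The map $\Phi$ preserves inclusions. To compute $\Phi$, $Q_0$ and $R_0$, one needs only the finitely many finite-state automorphisms in $F$, the finite group $G/K^{[1]}\leq(G/K)^X\rtimes\Sym(X)$, and the natural maps $F\to G/K^{[1]}\to G/K$.

\begin{proposition}\label{prop:test}
Suppose that the elements of $\Nuc$ have finite order. Then condition (ii) of Theorem~\ref{thm:criterion} holds if and only if $\Phi^{|\Omega|}(Q_0)$ and $\Phi^{|\Omega|}(R_0)$ contain the same triples $(s,t,xK)$ with $s,t\in\Nuc$.
\end{proposition}
\begin{proof}
Taking sections shows that $Q_{n+1}\subseteq\Phi(Q_n)$. Lemma~\ref{lem:lift}, applied at the first level with $H=\mathbb Z$ and $M=K^{[n]}$, gives the reverse inclusion. The sets $Q_n=\Phi^n(Q_0)$ decrease, so they are constant from $n=|\Omega|$ on. As $K$ is basic, compactness shows that their intersection consists of the triples $(s,t,xK)$ for which some element of $x\cl K$ conjugates $s$ to $t$.

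Let $R$ be the set of triples $(s,t,yK)\in\Omega$ with $y\in G$ and $ysy^{-1}=t$. Lemma~\ref{lem:lift} with $M=1$ gives $\Phi(R)\subseteq R$. We have $R_0\subseteq\Phi(R_0)$, since $\Nuc$ is closed under taking sections. Hence the sets $\Phi^n(R_0)$ increase and lie in $R$. If $ysy^{-1}=t$ and all sections of $y$ at level $n$ lie in $\Nuc$, then $(s,t,yK)\in\Phi^n(R_0)$ by induction on $n$. By contraction, $R=\bigcup_n\Phi^n(R_0)=\Phi^{|\Omega|}(R_0)$.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $G$ is HCS, then (i) holds by Theorem~\ref{thm:powers}, and (ii) holds by Lemma~\ref{lem:HCS}.

Conversely, assume (i) and (ii). Let $H\leq G$ be cyclic, let $x\in\hG$ satisfy $xHx^{-1}\leq G$, and let $L$ be a finite-index normal subgroup of $G$. The groups $H$ and $xHx^{-1}$ are finite. We may therefore choose $n$ such that $K^{[n]}\leq L$ and all sections of their elements at level $n$ lie in $\Nuc$.

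For $v\in X^n$, the group $H_v$ is generated by some $s\in\Nuc$, and $x|_v$ conjugates $s$ to an element of $(xHx^{-1})_{x(v)}\subseteq\Nuc$. By (ii), some element of $G\cap x|_v\cl K$ agrees with $x|_v$ on $H_v$. By Corollary~\ref{cor:descent}, some element of $G\cap x\cl L$ agrees with $x$ on $H$. So $H$ is controlled, and $G$ is HCS by Lemma~\ref{lem:HCS}.
\end{proof}

\section{Hereditary conjugacy separability of GGS groups}\label{sec:GGS}
Our goal here is Theorem~\ref{thm:GGS}. With a view to Section~\ref{sec:subgroups}, we set up notation which also covers the Grigorchuk group.

Let $X=\Fp$, let $a$ be the automorphism which adds $1$ to the first letter, and let $A=\langle a\rangle$. We consider groups $G=\langle A,B\rangle$, where $B$ fixes the first level and is of one of the following two kinds.
\begin{itemize}
\item For the \emph{GGS group} with defining vector $(e_1,\dots,e_{p-1})$, the prime $p$ is odd and $B=\langle b\rangle$, where $b|_0=b$ and $b|_i=a^{e_i}$ for $i\neq0$. We always assume that the vector is non-constant. It is \emph{symmetric} if $e_i=e_{-i}$ for all $i$.
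\item For the \emph{Grigorchuk group}, $p=2$ and $B=\{1,b,c,d\}$, where $b|_0=c$, $c|_0=d$, $d|_0=b$, $b|_1=c|_1=a$ and $d|_1=1$. (The two letters are interchanged relative to~\cite{BFP}.)
\end{itemize}
In both cases, $B$ is an elementary abelian $p$-group, and $\rho(s)=s|_0$ defines an automorphism of $B$. We use the following known facts; see~\cite{Gri00,BGS,FZ} and~\cite[Section~2]{FGU}.
\begin{enumerate}[label=(F\arabic*)]
\item $G$ is contracting with nucleus $A\cup B$, and $G_v=G$ for all $v$. The natural map $A\times B\to G/G'$ is an isomorphism.
\item $G$ is regular branch, is just infinite and has the CSP. As a branching subgroup $K$, we take $G'$ for a non-symmetric vector, $\gamma_3(G)$ for a symmetric vector, and the normal closure of $(ab)^2$ for the Grigorchuk group. In the symmetric case, $|G:K|=p^3$.
\item A GGS group is torsion if and only if $e_1+\dots+e_{p-1}=0$ (Vovkivsky~\cite{Vov}).
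\end{enumerate}
Let $\alpha\colon\hG\to A$ and $\beta\colon\hG\to B$ be the continuous homomorphisms given by (F1), with values written additively. Thus $\alpha(g)$ is the permutation induced by $g$ on $X$. For all $g\in\hG$ and $i\in X$, we have
\begin{equation}\label{eq:ab}
\sum_{j\in X}\beta(g|_j)=\rho(\beta(g))\qquad\text{and}\qquad
\alpha(g|_i)=\sum_{j\neq i}\bigl(\rho^{-1}\beta(g|_j)\bigr)\big|_{i-j}.
\end{equation}
Indeed, neither identity changes when $g$ is multiplied by $a$ on the left. By continuity, it therefore suffices to check them on $\Stab_G(1)$. There both sides are homomorphisms, and they agree on the generators $a^jsa^{-j}$ with $s\in B$, because $(a^jsa^{-j})|_i=s|_{i-j}$.

\begin{lemma}\label{lem:nucleus}
Let $E$ be a subgroup of $A$ or of $B$, and let $x\in\hG$ satisfy $xEx^{-1}\subseteq A\cup B$. Then some element of $G\cap x\cl K$ agrees with $x$ on $E$.
\end{lemma}
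\begin{proof}
Distinct elements of $A\cup B$ have distinct images in $G/G'$. So $x$ centralises $E$, and we must show that $x\in C_G(E)\cl K$. This is clear for $E=1$. For $E=A$, it follows from Corollary~\ref{cor:descent} with $n=1$, since $A_v=1$ for $v\in X$. Now let $1\neq E\leq B$.

Suppose that $G$ is the Grigorchuk group. It is HCS by~\cite{BFP}, which settles the case of cyclic $E$ by Lemma~\ref{lem:HCS}. Moreover, $C_G(b)\leq BK$ by~\cite[p.~157]{Gri05}; see also~\cite[Section~5.2]{BFP}. So if $E=B$, then $x\in C_{\hG}(b)=\cl{C_G(b)}\leq B\cl K$, as required.

Suppose that $G$ is a GGS group, so that $E=\langle b\rangle$. The section $b|_{x(0)}$ is conjugate to $b|_0=b$ in $\hG$, and so it does not lie in $A$. Hence $x(0)=0$, and $x\in\cl{\Stab_G(1)}$. If the vector is not symmetric, then $\Stab_G(1)=BK$ and we are done.

Assume that the vector is symmetric, and put $b_j=a^jba^{-j}$. The group $\Stab_G(1)/K$ has order $p^2$. For any $j\neq0$, it is generated by the images of $b$ and $b_j$, since $b_j\equiv[a,b]^jb\pmod K$. If $e_j=0$ for some $j\neq0$, then also $e_{-j}=0$, and comparing sections shows that $b_j$ commutes with $b$. In this case $\Stab_G(1)\leq C_G(b)K$, and we are done.

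Otherwise, $x|_j$ commutes with $a$ for every $j\neq0$. The $p$ first-level sections of $x|_j$ are then equal, so $\beta(x|_j)=0$ by~\eqref{eq:ab}. Identifying $B$ with $\Fp$, we have
\[
g\equiv\prod_{j\in X}b_j^{\beta(g|_j)}\pmod{\cl K}\qquad\text{for all }g\in\cl{\Stab_G(1)},
\]
because modulo $\cl K$ both sides are continuous homomorphisms which agree on every $b_i$. Therefore $x\in B\cl K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GGS}]
Clearly (i) implies (ii). By Theorem~\ref{thm:powers} and (F3), (ii) implies (iii). If (iii) holds, then $G$ is torsion, and Lemma~\ref{lem:nucleus} gives the second condition of Theorem~\ref{thm:criterion}. So $G$ is HCS.
\end{proof}

\section{Branch \texorpdfstring{$p$}{p}-groups which are not conjugacy separable}
We now prove Theorem~\ref{thm:counter}. The example is a spinal group in the sense of~\cite{BGS}. It contains two elements which are supported along the same ray and are conjugate on each branch off that ray, but are not conjugate near its end.

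\subsection{The construction}
Let $P$ be the central product of two copies of the group of upper unitriangular $3\times3$ matrices over $\Fp$. It has order $p^5$, and it is generated by elements $s_1,\dots,s_4$ of order $p$. The element $z=[s_1,s_2]=[s_3,s_4]$ is central, and the other pairs of generators commute. We have $P'=\langle z\rangle$ and $P/P'\cong\Fp^4$. Put
\[
P_1=\langle s_1,s_2,s_3\rangle,\qquad P_2=\langle s_4\rangle,\qquad u_1=s_1s_2s_4,\qquad u_2=s_3s_4 .
\]
The following properties are immediate (for $p=2$, note that $u_1^2=u_2^2=z$).
\begin{enumerate}[label=(P\arabic*)]
\item The images of $u_1$ and $u_2$ in $P/P'$ are linearly independent. Moreover, $u_i\notin P_1\cup P_2$ and $u_i^2\neq1$ for $i=1,2$.
\item The homomorphism $P_1\times P_2\to P/P'$ given by $(s,s')\mapsto ss'P'$ has kernel $(P_1\times P_2)'=\langle z\rangle\times1$.
\item The element $s_3$ is central in $P_1$, and $s_4s_3s_4^{-1}\in P_1\setminus\{s_3\}$.
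\end{enumerate}

Take $X=P$ as the alphabet, and write $o$ for the identity element viewed as a letter. Let $P$ act on $T$ by left multiplication on the first letter. Let $t=(s,s')\in P_1\times P_2$ act by fixing the first level, with
\[
t|_o=t,\qquad t|_{u_1}=s,\qquad t|_{u_2}=s',
\]
and with trivial sections at the letters outside $W=\{o,u_1,u_2\}$. This gives a subgroup $S=S_1\times S_2\cong P_1\times P_2$ of $\Aut(T)$. For the rest of this section, let
\[
G=\langle P,S\rangle\qquad\text{and}\qquad\Sigma=\Stab_G(1).
\]
The group $\Sigma$ is generated by the elements $qtq^{-1}$ with $q\in P$ and $t\in S$, and $(qtq^{-1})|_w=t|_{q^{-1}w}$ for $w\in X$. Hence $G$ is self-similar and $\Sigma_w=G$ for all $w\in X$. In particular, $G$ is level-transitive. Since $|WW^{-1}|\leq7<|P|$, we may fix $q_0\in P$ with $q_0W\cap W=\emptyset$.

\subsection{Torsion and the congruence subgroup property}
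The first lemma is a length reduction argument of the usual kind. For related periodicity criteria, see~\cite{Pet1}.

\begin{lemma}\label{lem:torsion}
The group $G$ is a contracting $p$-group, and its nucleus lies in $P\cup S$.
\end{lemma}
\begin{proof}
Let $\|g\|$ be the least number of factors from $S$ needed to write $g$ as a product of elements of $P\cup S$. If $\|g\|=n$, then there are $c,q_k\in P$ and $t_k\in S$ with
\begin{equation}\label{eq:word}
g=c\prod_{k=1}^nq_kt_kq_k^{-1},\qquad\text{so that}\qquad g|_w=\prod_{k=1}^nt_k|_{q_k^{-1}w}\quad(w\in X).
\end{equation}
The $k$-th factor of $g|_w$ is $t_k$ if $w=q_k$, and it lies in $P$ otherwise. If $n\geq2$, then the $q_k$ are not all equal, so all first-level sections of $g$ are shorter than $g$. If $n\leq1$, they lie in $P\cup S$. This proves the statements about contraction.

Next, we claim that $\langle S,P_i\rangle$ is a finite $p$-group for $i=1,2$. Let $q\in P_i$ and $t\in S$. By (P1), the section $(qtq^{-1})|_w$ lies in $S$ if $w\in P_i$, and it lies in $P$ if $w\notin P_i$. So these conjugates generate a subgroup of $S^{P_i}\times P^{X\setminus P_i}$. It is normal in $\langle S,P_i\rangle$ with quotient $P_i$, which proves the claim.

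We now show by induction on $n$ that $g$ has $p$-power order. The case $n=0$ is clear. Let $\ell$ be the order of $c$. Then $g^\ell\in\Sigma$, and it suffices to treat each section $g^\ell|_w$ with $w\in X$. Put $C=\langle c\rangle w$. This section is a product of the elements $t_k|_{q_k^{-1}w'}$ with $1\leq k\leq n$ and $w'\in C$, each taken once.

If some $q_k$ lies outside $C$, then the section is shorter than $g$, and induction applies. Otherwise, $q_k^{-1}C=q_k^{-1}\langle c\rangle q_k\subseteq\langle c\rangle P'$ for every $k$. By (P1), the group $\langle c\rangle P'$ contains at most one of $u_1$ and $u_2$. Hence $g^\ell|_w$ lies in $\langle S,P_1\rangle$ or in $\langle S,P_2\rangle$, and the claim applies.
\end{proof}

\begin{lemma}\label{lem:CSP}
The group $G$ is regular branch over $G'$ and has the CSP.
\end{lemma}
\begin{proof}
Modulo $\gamma_3(G)$, a commutator depends only on the classes of its entries modulo $G'$. So for $q,q'\in P$ and $t,t'\in S$ we have
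\[
[qtq^{-1},q't'q'^{-1}]\equiv[t,q_0t'q_0^{-1}]=1\pmod{\gamma_3(G)}.
\]
Hence $\Sigma'\leq\gamma_3(G)$.

Let $R=\{g\in G\mid w*g\in\Sigma'\}$. Conjugation by $P$ shows that $R$ does not depend on $w\in X$, and $R$ is normal in $G$ because $\Sigma_w=G$. We check that $G/R$ is abelian.
\begin{itemize}
\item Let $q=u_1u_2^{-1}$. The non-trivial first-level sections of $(s_3,1)\in S$ are at $o$ and $u_1$, and those of $q(1,s_4)q^{-1}$ are at $q$ and $u_1$. The commutator of these two elements is $u_1*z$. So $P'\leq R$.
\item Let $t\in S_i$, and let $t'\in S_j$ correspond to $s\in P_j$. Since $u_i\neq u_j^{-1}$ by (P1), we have $[t,u_j^{-1}t'u_j]=o*[t,s]$. So $S$ and $P$ commute modulo $R$.
\item If $t\in S'\leq\Sigma'$, then $t=(o*t)(u_1*z^k)$ for some $k$. So $S'\leq R$.
\end{itemize}
We conclude that
\begin{equation}\label{eq:branch}
(G')^{[1]}\leq\Sigma'\leq\gamma_3(G)\leq G'.
\end{equation}
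As $G/G'$ is finite, $G$ is regular branch over $G'$.

Let $g\in\Stab_G(2)$, written as in~\eqref{eq:word} with $c=1$. Each $g|_w$ acts on $X$ as an element of $P$. The product of these elements over all $w\in X$, taken in $P/P'$, is the image of $t_1\cdots t_n$ under the map in (P2). This product is trivial, so $t_1\cdots t_n\in S'$. Hence $\Stab_G(2)\leq G'$.

For $t\in S$, the element $[t,q_0]\in G'\cap\Sigma$ has the same sections as $t$ on $W$. As $P$ normalises $G'\cap\Sigma$, it follows that $(G'\cap\Sigma)_w=G$ for all $w\in X$. Taking commutators of $G'\cap\Sigma$ with $w*G'\leq G'$ gives $\gamma_3(G)^{[1]}\leq G''$. By~\eqref{eq:branch}, we get $(G')^{[2]}\leq G''$. By Lemma~\ref{lem:normal}, every non-trivial normal subgroup of $G$ contains, for some $m$, the subgroup
\[
(G'')^{[m]}\geq(G')^{[m+2]}\geq\Stab_G(m+4).\qedhere
\]
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
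By Lemmas~\ref{lem:torsion} and~\ref{lem:CSP}, it remains to show that $G$ is not CS. Consider the elements $t=(s_3,1)$ and $t'=(s_4s_3s_4^{-1},1)$ of $S$. With $q=u_1u_2^{-1}$, let
\[
r=q(1,s_4)q^{-1}\cdot q_0(1,s_4)^{-1}q_0^{-1}\in G'\cap\Sigma .
\]
Then $r|_o=1$ and $r|_{u_1}=s_4$. Define $x_n\in G'$ by $x_0=1$ and $x_{n+1}=r\,(o*x_n)$. We have
\[
x_{n+1}tx_{n+1}^{-1}=(o*x_ntx_n^{-1})\,(u_1*s_4s_3s_4^{-1}).
\]
By induction, $x_ntx_n^{-1}\equiv t'\pmod{\Stab_G(n)}$ for all $n$. So $t$ and $t'$ are conjugate in every finite quotient of $G$, by the CSP.

Suppose that $yty^{-1}=t'$ with $y\in G$. The point $o^\infty$ is the only singular point of $t$, and also the only singular point of $t'$. Hence $y$ fixes it. For large $n$, the section $y|_{o^n}$ lies in $P\cup S$ and fixes the letter $o$, so it lies in $S$. This section conjugates $t|_{o^n}=t$ to $t'|_{o^n}=t'$. But by (P3), the element $t$ is central in $S$ and $t'\neq t$, which is a contradiction.
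\end{proof}

\section{Subgroup conjugacy separability of the Grigorchuk and GGS groups}\label{sec:subgroups}
This section contains the proof of Theorem~\ref{thm:subgroups}. Throughout, $G$ is the Grigorchuk group or a torsion GGS group, and we use the notation of Section~\ref{sec:GGS}. (A non-zero constant vector does not have sum zero, so no torsion GGS group is left out.) By the CSP, $\hG$ acts faithfully on $T$. We will deduce the theorem from the following two propositions.

\begin{proposition}\label{prop:controlled}
Every finitely generated subgroup of $G$ is controlled.
\end{proposition}

\begin{proposition}\label{prop:closures}
Let $H,J\leq G$ be finitely generated, and let $x\in\hG$ satisfy $x\cl Hx^{-1}=\cl J$. For every finite-index normal subgroup $L$ of $G$, there is $y\in G\cap x\cl L$ with $yHy^{-1}=J$.
\end{proposition}

\subsection{Subgroup induction}
A class $\mathcal X$ of subgroups of $G$ is \emph{inductive} if it has the following three properties:
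\begin{enumerate}[label=(\alph*)]
\item it contains $1$ and $G$;
\item it contains every subgroup of $G$ which has a finite-index subgroup in $\mathcal X$;
\item it contains every finitely generated $H\leq\Stab_G(1)$ such that $H_v\in\mathcal X$ for all $v\in X$.
\end{enumerate}

\begin{theorem}[\cite{GW03,Gar,FL}]\label{thm:SIP}
Every inductive class contains all finitely generated subgroups of $G$. Moreover, $G$ is subgroup separable, that is, $G\cap\cl H=H$ for every finitely generated $H\leq G$.
\end{theorem}

\begin{corollary}\label{cor:SIP}
Let $H\leq G$ be finitely generated. For all vertices $v$ of sufficiently large level, $H_v$ is either finite or equal to $G$.
\end{corollary}
\begin{proof}
The subgroups with this property form an inductive class. Indeed, (a) holds since $G_v=G$, and (c) holds since $H_{vw}=(H_v)_w$. For (b), note that if $H$ has finite index in $J$, then $H_v$ has finite index in $J_v$.
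\end{proof}

\subsection{The normaliser of \texorpdfstring{$G$}{G} in its completion}
We next show that $G$ is its own normaliser in $\hG$. The automorphism groups of the groups at hand are described in~\cite{GS,Pet2}, but we give a direct argument which treats all of them at once. Its geometric input is that one particular Schreier graph has one end.

Let $O_n=X^n0^\infty$ and $O=\bigcup_nO_n$. The set $O$ is $G$-invariant, since each element of $A\cup B$ changes at most one letter of a word. We make $O$ a graph by joining $\xi$ to $s(\xi)$ for all $s\in A\cup B$.

\begin{lemma}\label{lem:end}
The graph $O$ is connected, and so is $O\setminus O_n$ for every $n$. Moreover, $O$ is the set of points which are singular for some element of $G$.
\end{lemma}
\begin{proof}
Fix a letter $j\neq0$ such that $s\mapsto s|_j$ maps $B$ onto $A$. Let $w_0$ be the empty word, and let $w_m=0^{m-1}j$ for $m\geq1$. For $m\geq1$, the map $s\mapsto s|_{w_m}=\rho^{m-1}(s)|_j$ also takes $B$ onto $A$. Hence the points $w_mi\eta$ and $w_mi'\eta$ are adjacent for all $m\geq0$, all letters $i\neq i'$ and all $\eta\in O$. By induction on $m$, each set $X^m\eta$ is connected. So $O$ is connected.

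The set $O\setminus O_n$ is the union of the connected sets $C(m,i)=X^mi0^\infty$ with $m\geq n$ and $i\neq0$. For fixed $m$, these sets are joined to each other through the points $w_mi0^\infty$. Further, $w_{m+1}0^\infty\in C(m,j)$ is adjacent to $w_{m+1}j0^\infty\in C(m+1,j)$. So $O\setminus O_n$ is connected.

The point $0^\infty$ is singular for $b$, and $O$ is its orbit. A point $\xi\notin O$ has infinitely many non-zero letters. The sections of any $g\in G$ along $\xi$ eventually lie in $A\cup B$, and hence they are eventually trivial. So $\xi$ is not singular for $g$.
\end{proof}

By a \emph{measure} we mean a function $\mu\colon T\to B$ with $\mu(v)=\sum_{i\in X}\mu(vi)$ for all $v$. It is \emph{atomic} if there is a finitely supported function $f\colon O\to B$ such that $\mu(v)$ is the sum of the values of $f$ at the points beginning with $v$. We call $f$ the \emph{density} of $\mu$. It is unique, since $f(\xi)=\mu(v)$ for all sufficiently long prefixes $v$ of $\xi$.

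For $g\in\hG$, put $\mu_g(v)=\rho^{-|v|}\beta(g|_v)$. This is a measure by the first identity in~\eqref{eq:ab}, and the product rule gives
\begin{equation}\label{eq:cocycle}
\mu_{gh}(v)=\mu_g(h(v))+\mu_h(v).
\end{equation}

\begin{lemma}\label{lem:atomic}
An element $x\in\hG$ lies in $G$ if and only if $\mu_x$ is atomic.
\end{lemma}
\begin{proof}
We have $\mu_a=0$. For $s\in B$, the measure $\mu_s$ is atomic, with density $s$ at $0^\infty$ and zero elsewhere. By~\eqref{eq:cocycle}, $\mu_g$ is atomic for all $g\in G$.

If $g\in\hG$ and $\mu_g=0$, then the second identity in~\eqref{eq:ab} gives $\alpha(g|_v)=0$ for every non-empty word $v$, and so $g\in A$. By~\eqref{eq:cocycle}, it follows that $\mu_g=\mu_h$ implies $gh^{-1}\in A$.

Now suppose that $\mu_x$ is atomic, with density supported in $O_n$. For $v\in X^n$, we have $\mu_{x|_v}(w)=\rho^n\mu_x(vw)$. So $\mu_{x|_v}$ is atomic with density supported in $\{0^\infty\}$, and hence it equals $\mu_s$ for some $s\in B$. Therefore $x|_v\in As\subseteq G$. By Lemma~\ref{lem:patch}, $x\in G$.
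\end{proof}

\begin{lemma}\label{lem:rigid}
If $x\in\hG$ conjugates a finite-index subgroup $U$ of $G$ into $G$, then $x\in G$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:SIP}, we have $U_v=G$ for all $v$ of some level. Each section of $x$ at that level conjugates $G$ into $G$, by Corollary~\ref{cor:descent}. In view of Lemma~\ref{lem:patch}, we may therefore assume that $U=G$. Then $xGx^{-1}$ is a finitely generated subgroup of $G$ which is dense in $\hG$, so it equals $G$ by Theorem~\ref{thm:SIP}. By the last statement of Lemma~\ref{lem:end}, we have $x(O)=O$.

For $g\in G$, put $\nu_g(v)=\mu_x(g(v))-\mu_x(v)$. Applying~\eqref{eq:cocycle} to both sides of $xg=(xgx^{-1})x$ gives
\[
\nu_g(v)=\mu_{xgx^{-1}}(x(v))-\mu_g(v).
\]
Hence $\nu_g$ is an atomic measure. Let $f_g$ be its density. From the definition of $\nu_g$, we have
\[
f_{gh}(\xi)=f_g(h(\xi))+f_h(\xi),\qquad\text{and}\qquad f_g(\xi)=0\ \text{ if }g(\xi)=\xi .
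\]
So there is a well-defined function $f\colon O\to B$ given by $f(g(0^\infty))=f_g(0^\infty)$, and it satisfies $f_g(\xi)=f(g(\xi))-f(\xi)$.

Choose $n$ such that $O_n$ contains the support of $f_s$ for every $s\in A\cup B$. By Lemma~\ref{lem:end}, the function $f$ is constant on $O\setminus O_n$. After subtracting this constant, $f$ is the density of an atomic measure $\lambda$, and $\lambda(g(v))-\lambda(v)=\nu_g(v)$ for all $g\in G$ and $v\in T$.

The measure $\mu_x-\lambda$ is thus $G$-invariant, and so it is constant on each level. Its value at any vertex is then a sum of $p$ equal elements of $B$, which is zero. Hence $\mu_x=\lambda$, and $x\in G$ by Lemma~\ref{lem:atomic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:controlled}]
Let $H\leq G$ be finitely generated, and let $x\in\hG$ satisfy $xHx^{-1}\leq G$. Since $K$ is basic, it suffices to verify the hypothesis of Corollary~\ref{cor:descent} for all large $n$.

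Suppose first that $H$ is finite. For large $n$ and $v\in X^n$, both $H_v$ and $(xHx^{-1})_{x(v)}$ lie in $A\cup B$. In particular, $H_v$ is a subgroup of $A$ or of $B$, and Lemma~\ref{lem:nucleus} applies. So finite subgroups are controlled.

The group $G$ itself is controlled by Lemma~\ref{lem:rigid}. For general $H$, Corollary~\ref{cor:SIP} now shows that $H_v$ is controlled for all $v$ of large level, which is more than we need.
\end{proof}

\subsection{Closures of finitely generated subgroups}
In Proposition~\ref{prop:closures}, the element $x$ need not conjugate $H$ into $G$. We will correct it by an element of $\cl H$, using the coordinates provided by the next lemma. The lemma is a profinite form of part of the block structure theorem of Francoeur, Grigorchuk, Leemann and Nagnibeda~\cite{FGLN}. For $Z\subseteq X^m$ and $h\in\cl{\Stab_G(m)}$, write $\pi_Z(h)=(h|_v)_{v\in Z}\in\hG^Z$.

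\begin{lemma}\label{lem:coordinates}
Let $H\leq G$ be finitely generated. There are $m\geq0$, a set $Z\subseteq X^m$ and a finite-index normal subgroup $D$ of $H$, contained in $\Stab_G(m)$, such that:
\begin{enumerate}[label=(\roman*)]
\item for each $v\in X^m$, the group $D_v$ is trivial or has finite index in $G$;
\item the map $\pi_Z\colon\cl D\to\hG^Z$ is injective and has open image.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $n$ such that $H_v$ is finite or equal to $G$ for each $v\in X^n$, and let $Y=\{v\in X^n\mid H_v=G\}$. The set $Y$ is $H$-invariant, so
\[
E=\{h\in\Stab_H(n)\mid h|_v=1\text{ for all }v\in X^n\setminus Y\}
\]
is a finite-index normal subgroup of $H$. If $w$ lies in or below $Y$, then $E_w$ has finite index in $H_w=G$. By Corollary~\ref{cor:SIP}, there is $m\geq n$ such that $E_w=G$ for all $w\in X^m$ below $Y$. Let $Y_1,\dots,Y_r$ be the orbits of $E$ on these vertices. Put $D=E\cap\Stab_G(m)$, so that (i) holds.

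Let $\Gamma_i\leq\hG^{Y_i}\rtimes\Sym(Y_i)$ be the closed group induced by $\cl E$ on the subtrees rooted at $Y_i$. We view these subtrees as one rooted tree with first level $Y_i$. By the choice of $m$, the group $\Gamma_i$ is level-transitive on this tree. Since $E$ fixes $X^n$, the set $Y_i$ lies below a single $v\in Y$, and $E_v$ has finite index in $G$. Therefore $\Gamma_i$ contains $(K^{[q]})^{Y_i}$ for large $q$, and it is open. By Lemma~\ref{lem:normal}, a non-trivial closed normal subgroup of $\Gamma_i$ contains $((K')^{[q]})^{Y_i}$ for large $q$. As $G$ is just infinite, $K'$ has finite index in $G$, and so every such subgroup is open.

The group $\cl E$ embeds in $\prod_{i=1}^r\Gamma_i$. Choose a minimal set $I$ of indices such that $\cl E\to\prod_{i\in I}\Gamma_i$ is injective. For each $i\in I$, the kernel of $\cl E\to\prod_{j\in I\setminus\{i\}}\Gamma_j$ is non-trivial by minimality. Its image in $\Gamma_i$ is a non-trivial closed normal subgroup, and so it is open. Hence $\cl E$ has open image in $\prod_{i\in I}\Gamma_i$. As $\cl D$ is open in $\cl E$, statement (ii) holds with $Z=\bigcup_{i\in I}Y_i$.
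\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closures}]
Take $m$, $Z$ and $D$ as in Lemma~\ref{lem:coordinates}. The group $x\cl Dx^{-1}$ is open and normal in $\cl J$. So $\Delta=J\cap x\cl Dx^{-1}$ is a finite-index normal subgroup of $J$, with $\cl\Delta=x\cl Dx^{-1}$.

The subgroup $\pi_Z(\cl D\cap\cl L)$ is open in $\hG^Z$, and $G^Z$ is dense in $\hG^Z$. Hence there is $u\in\cl D\cap\cl L$ with $x|_v\,u|_v\in G$ for all $v\in Z$. Replacing $x$ by $xu$ changes none of $x\cl L$, $x\cl Hx^{-1}$ and $x\cl Dx^{-1}$. We may therefore assume that $x|_v\in G$ for all $v\in Z$.

\medskip
\noindent\textbf{Claim 1:} $xDx^{-1}=\Delta$.

For $h\in\cl D$ and $v\in X^m$, we have $(xhx^{-1})|_{x(v)}=x|_v\,h|_v\,(x|_v)^{-1}$. So the map $\pi=\pi_{x(Z)}$ is injective on $\cl\Delta$, and
\[
\pi(xDx^{-1})\leq G^{x(Z)}\cap\cl{\pi(\Delta)} .
\]
Subgroup separability passes to subgroups and to overgroups of finite index. Since $K^{x(Z)}$ embeds in $G$, the group $G^{x(Z)}$ is subgroup separable. The right-hand side above therefore equals $\pi(\Delta)$, and so $xDx^{-1}\leq\Delta$. These two finitely generated subgroups of $G$ have the same closure, so they are equal by Theorem~\ref{thm:SIP}.

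\medskip
\noindent\textbf{Claim 2:} $xHx^{-1}=J$.

By Claim~1, we have $\Delta_{x(v)}=x|_v\,D_v\,(x|_v)^{-1}$ for $v\in X^m$. If $D_v$ has finite index in $G$, then $x|_v\in G$ by Lemma~\ref{lem:rigid}. So for each $w\in X^m$, the group $\Delta_w$ is trivial or has finite index in $G$.

Let $h\in H$. Since $\cl J=J\cl\Delta$, we may write $xhx^{-1}=gz$ with $g\in J$ and $z\in\cl\Delta$. Both $g$ and $xhx^{-1}$ normalise $\Delta$, and hence so does $z$. For $w\in X^m$, the section $z|_w$ thus lies in $\cl{\Delta_w}$ and normalises $\Delta_w$. If $\Delta_w=1$, then $z|_w=1$. Otherwise, $z|_w\in G$ by Lemma~\ref{lem:rigid}. By Lemma~\ref{lem:patch}, we have $z\in G$. So $xHx^{-1}$ is a finitely generated subgroup of $G$ with closure $\cl J$, and it equals $J$ by Theorem~\ref{thm:SIP}.

\medskip
By Claim~2 and Proposition~\ref{prop:controlled}, some $y\in G\cap x\cl L$ agrees with $x$ on $H$. Then $yHy^{-1}=J$.
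\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Let $U\leq G$ have finite index, and let $L$ be its normal core. Then $\widehat U=\cl U$, and $G\cap x\cl L\subseteq U$ for every $x\in\cl U$.

Suppose that finitely generated subgroups $H,J\leq U$ have conjugate images in every finite quotient of $U$. By compactness, $x\cl Hx^{-1}=\cl J$ for some $x\in\cl U$. Proposition~\ref{prop:closures} gives $y\in U$ with $yHy^{-1}=J$. This proves (i).

Similarly, if two tuples in $U$ are conjugate in every finite quotient of $U$, then they are conjugate by some $x\in\cl U$. Applying Proposition~\ref{prop:controlled} to the subgroup generated by the first tuple proves (ii).

Finally, let $H\leq G$ be finitely generated, and let $L$ be any finite-index normal subgroup of $G$. If $x\in C_{\hG}(H)$, then $x\cl L$ meets $C_G(H)$ by Proposition~\ref{prop:controlled}. If $x\in N_{\hG}(\cl H)$, then $x\cl L$ meets $N_G(H)$ by Proposition~\ref{prop:closures} with $J=H$. This proves (iii).
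\end{proof}

Contraction enters the proof of Theorem~\ref{thm:powers} only through Lemma~\ref{lem:distortion}. We do not know whether it can be replaced by finite generation.

\begin{question}
Is every finitely generated, just infinite, conjugacy separable regular branch group a torsion group?
\end{question}

\end{document}
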